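\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\EV}{\mathcal{E}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Subspaces of $L^p$ are effectively universal]{Subspaces of $L^p$ are universal for computable structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $p \geq 1$ is a computable real other than $2$, then every countable structure can be effectively coded into a closed subspace of $L^p[0,1]$ that is almost isometric to Hilbert space. The coding preserves degree spectra, computable dimension, and degrees of categoricity. It follows that there are Banach spaces of every finite computable dimension. It also follows that a Turing degree is low for isometric isomorphism of Banach spaces if and only if it is low for isomorphism, which answers a question of Franklin and McNicholl.
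\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1980, S. Goncharov proved that for each $n \geq 1$ there is a countable structure that has exactly $n$ computable presentations up to computable isomorphism \cite{Goncharov.1980}. This number is called the \emph{computable dimension} of the structure; a structure of dimension $1$ is \emph{computably categorical}. In many familiar classes, such as linear orders and Boolean algebras, the dimension can only be $1$ or $\omega$. Other classes are \emph{universal}: every countable structure can be coded into one of their members with no change in its computable dimension, its degree spectrum, or the complexity of its isomorphisms. Hirschfeldt, Khoussainov, Shore, and Slinko showed that graphs, partial orders, and integral domains are of this kind \cite{HKSS}.

Separable Banach spaces also have computable presentations, and these are compared by means of computable isometric isomorphisms. Work in this setting has concentrated on the classical spaces, and two general problems have remained. The first arises from the work of Melnikov \cite{Melnikov.2013} and of Melnikov and Ng \cite{Melnikov.Ng}: can a Banach space have finite computable dimension larger than $1$? The second is due to Franklin and McNicholl \cite{Franklin.McNicholl}. They showed that a Turing degree that is low for isomorphism of countable structures is low for isometric isomorphism of Banach spaces, and they left the converse open.

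The two problems share an obstacle. There are several ways to code a graph into a norm. But a presentation of a Banach space only supplies approximate norms of a dense set of vectors, and the graph has to be computed from \emph{every} such presentation. We remove this obstacle, and we do so inside $L^p[0,1]$. Our main theorem is as follows; by a \emph{graph} we always mean a countably infinite simple graph.

\begin{theorem}\label{thm:main}
Let $p \geq 1$ be a computable real other than $2$, and let $\epsilon > 0$. To each graph $H$ with vertex set $\N$ one can assign a presentation $\B(H)$ of a closed subspace of $L^p[0,1]$ that is $(1+\epsilon)$-isomorphic to $\ell^2$, so that the following hold for every oracle $Z$.
\begin{enumerate}
\item\label{main:1} $H$ computes $\B(H)$, uniformly in $H$.
\item\label{main:2} If $Z$ computes a presentation $\B^\#$ of a space that is isometrically isomorphic to $\B(H)$, then $Z$ computes a copy $H'$ of $H$ and an isometric isomorphism of $\B(H')$ onto $\B^\#$.
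\item\label{main:3} If $Z$ computes $H_0$ and $H_1$, then $Z$ computes an isomorphism of $H_0$ onto $H_1$ if and only if it computes an isometric isomorphism of $\B(H_0)$ onto $\B(H_1)$.
\end{enumerate}
\end{theorem}

The scalars may be real or complex. The exponent $2$ has to be excluded, since subspaces of $L^2[0,1]$ are Hilbert spaces and so are computably categorical. In the next two corollaries, $p$ is as in Theorem \ref{thm:main}.

\begin{corollary}\label{cor:transfer}
For every countably infinite structure $\mathcal{S}$ in a computable language, there is a closed subspace of $L^p[0,1]$ that has the same spectrum as $\mathcal{S}$ and, for every Turing degree $\mathbf{d}$, the same $\mathbf{d}$-computable dimension.
\end{corollary}

\begin{corollary}\label{cor:examples}
For every $n \geq 1$, some closed subspace of $L^p[0,1]$ has computable dimension $n$. Every degree of categoricity of a countable structure is the degree of categoricity of such a subspace. There is also such a subspace whose spectrum consists of exactly the noncomputable oracles.
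\end{corollary}

\begin{corollary}\label{cor:low}
A Turing degree is low for isometric isomorphism of Banach spaces if and only if it is low for isomorphism.
\end{corollary}

\begin{corollary}\label{cor:index}
The index set of the computably categorical Banach spaces is $\Pi^1_1$-complete.
\end{corollary}

Corollaries \ref{cor:examples} and \ref{cor:low} settle the two problems above. Corollary \ref{cor:index} shows that computable categoricity of Banach spaces has no characterization that is logically simpler than its definition.

Our method comes from the proof by Clanin, McNicholl, and Stull that $L^p[0,1]$ is computably categorical \cite{CMS}, which builds on \cite{McNicholl.2017}. They use a functional $\sigma$, derived from an inequality of Lamperti \cite{Lamperti}, that is computed from norms alone and vanishes exactly on pairs of disjointly supported vectors. Their key point is that $\sigma$ also controls the \emph{distance} to an exactly disjoint configuration, so that such configurations can be found by search in any presentation. We apply this idea to spaces in which no two nonzero vectors are disjointly supported. The vectors that code a graph will be those that come as close to disjointness as the space allows, and we show that $\sigma$ controls the distance to them. The main new ingredient in this estimate is a correlation inequality from percolation theory.

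The plan of the paper is the following. Section \ref{sec:background} fixes terminology and reviews earlier work. Section \ref{sec:overview} defines the spaces and reduces Theorem \ref{thm:main} to three statements. The arguments that involve no computability are in Section \ref{sec:classical}, and those that do are in Section \ref{sec:computable}. Section \ref{sec:comparison} compares the proof with the arguments for $\ell^p$ and $L^p[0,1]$. Sections \ref{sec:rcc} and \ref{sec:metric} treat relative computable categoricity and purely metric presentations. We end with some remarks in Section \ref{sec:conclusion}.

\section{Background and preliminaries}\label{sec:background}

We take up the classical material first, and then the effective material.

\subsection{Classical world}

\subsubsection{Discrete and probabilistic preliminaries}

An edge of a graph is a two-element set of vertices. Two edges \emph{meet} if their intersection is nonempty; in particular, each edge meets itself. A function $F$ on the subsets of a set $V$ is \emph{increasing} if $F(U) \leq F(U')$ whenever $U \subseteq U'$. The following is Harris's inequality \cite{Harris}.

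\begin{theorem}\label{thm:harris}
Let $U$ be a random subset of a countable set that contains each element independently with probability $\theta$. If $F_0, F_1$ are bounded, measurable, and increasing, then $\Ex[F_0(U) F_1(U)] \geq \Ex F_0(U) \cdot \Ex F_1(U)$.
\end{theorem}

\subsubsection{Banach space preliminaries}

The field of scalars is denoted $\F$. Throughout, $p \geq 1$ is a computable real other than $2$, and $q = p/2$. For vectors $f,g$ of a normed space, let
\[
\sigma(f,g) = \left| \tfrac{1}{2}\left( \norm{f+g}^p + \norm{f-g}^p \right) - \norm{f}^p - \norm{g}^p \right|.
\]
Up to a constant factor, this is the functional used in \cite{CMS}. For $x,y \geq 0$, let
\[
\Lambda(x,y) = \left| (x+y)^q - x^q - y^q \right|.
\]
The quantity inside the bars is nonnegative if $q > 1$ and nonpositive if $q < 1$. Differentiation shows that $\Lambda$ is nondecreasing in each variable. It is symmetric and homogeneous of degree $q$, and $\Lambda(1,1) = |2^q - 2| > 0$.

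\subsection{Computable world}

\subsubsection{Countable structures}

Structures are countably infinite and have computable languages. A \emph{copy} of $\mathcal{S}$ is an isomorphic structure with domain $\N$. The \emph{spectrum} of $\mathcal{S}$ is the set of oracles that compute a copy of it. Its \emph{$\mathbf{d}$-computable dimension} is the number of its computable copies up to $\mathbf{d}$-computable isomorphism. The least $\mathbf{d}$ for which this number is $1$, if there is one, is its \emph{degree of categoricity}. A degree $\mathbf{d}$ is \emph{low for isomorphism} if any two computable structures that are $\mathbf{d}$-computably isomorphic are computably isomorphic \cite{Franklin.Solomon}.

We use the universality of graphs in the following standard form; see \cite{HKSS}, \cite{HMMM}, and \cite[Chapter VI]{Montalban}.

\begin{theorem}\label{thm:graphs}
To each structure $\mathcal{S}$ with domain $\N$ one can assign a graph $H(\mathcal{S})$ with vertex set $\N$, uniformly computable from $\mathcal{S}$, so that the following hold. If $Z$ computes a copy $H'$ of $H(\mathcal{S})$, then $Z$ computes a copy $\mathcal{S}'$ of $\mathcal{S}$ and an isomorphism of $H(\mathcal{S}')$ onto $H'$. If $Z$ computes structures $\mathcal{S}_0$ and $\mathcal{S}_1$ in the same language, then $Z$ computes an isomorphism between them if and only if it computes one between $H(\mathcal{S}_0)$ and $H(\mathcal{S}_1)$.
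\end{theorem}

\subsubsection{Banach spaces}

Our definitions are those of \cite{CMS}, relativized to an oracle. A \emph{presentation} of a Banach space $\B$ is a pair $\B^\# = (\B, R)$ where $R : \N \to \B$ has dense linear span. Its \emph{rational vectors} are the linear combinations of the $R(n)$ with coefficients in $\mathbb{Q}$, or in $\mathbb{Q}(i)$ in the complex case. An oracle $Z$ \emph{computes} $\B^\#$ if it computes the norm of any given rational vector to any given precision.

A sequence $\{f_n\}_n$ in $\B$ is \emph{$Z$-computable} if, from $n$ and $k$, $Z$ computes a rational vector within $2^{-k}$ of $f_n$. A linear isometry $T$ of $(\B_0, R_0)$ into $(\B_1, R_1)$ is $Z$-computable if the sequence $\{T R_0(n)\}_n$ is. Among the presentations that $Z$ computes, the $Z$-computable isometric isomorphisms are closed under composition and inversion. Spectrum, $\mathbf{d}$-computable dimension, degree of categoricity, and lowness are now defined for Banach spaces as above, with presentations in place of copies and isometric isomorphisms in place of isomorphisms.

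\subsubsection{Prior work}

Pour-El and Richards showed that separable Hilbert spaces are computably categorical and that $\ell^1$ is not \cite{PER}. Melnikov and Ng showed that $C[0,1]$ is not computably categorical, and that as a metric space it has infinite computable dimension \cite{Melnikov.Ng}. The Lebesgue spaces with computable exponent are well understood \cite{McNicholl.2017, McNicholl.Stull, CMS, Brown.McNicholl}; their degrees of categoricity are $\mathbf{0}$, $\mathbf{0}'$, and $\mathbf{0}''$. Their index sets are studied in \cite{BMM}. Recently, Xie and Zhao proved that $L^p[0,1]$ has a computable presentation for each right-c.e.\ $p \in (1,2)$ \cite{Xie.Zhao}.

The closest effective coding that we know of is due to Bazhenov, Harrison-Trainor, and Melnikov \cite{BHM}. They show that, for a Stone space $K$, the space $C(K)$ has a computable presentation if and only if the dual Boolean algebra has a computable copy. However, Boolean algebras are not universal. Codings of graphs, metric spaces, and groups into Banach spaces appear in \cite{Louveau.Rosendal}, \cite{Melleray}, and \cite{Ferenczi.Rosendal}; these works do not address computing the coded object from a presentation. De Rancourt and Fakhoury have shown that almost isometric embeddings of certain Orlicz sequence spaces almost preserve the basis vectors \cite{deRancourt.Fakhoury}. Theorem \ref{thm:estimate} below is a rigidity statement of a similar kind.

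\section{Overview of the proof of Theorem \ref{thm:main}}\label{sec:overview}

Fix a rational $\theta \in (0,1)$ so that $1/\theta \leq 1 + \epsilon$, and let $\delta = \theta^2$.

\begin{definition}\label{def:space}
Let $G = (V,E)$ be a graph with infinitely many edges. Let $U$ be a random subset of $V$ that contains each vertex independently with probability $\theta$. For $f \in \ell^2(E)$, let
\[
Q_f = \sum_{e \in E,\ e \subseteq U} |f(e)|^2 \qquad \text{and} \qquad \norm{f} = \left( \delta^{-1}\, \Ex\, Q_f^{\,q} \right)^{1/p}.
\]
We write $X(G)$ for $\ell^2(E)$ equipped with $\norm{\cdot}$, and we write $|f|_2$ for the Hilbert norm. The unit coordinate vector at $e$ is denoted $\chi_e$. An \emph{edge vector on $e$} is a vector $\zeta \chi_e$ with $|\zeta| = 1$, and $\EV$ is the set of all edge vectors.
\end{definition}

\begin{definition}\label{def:coding}
Let $H$ be a graph with vertex set $\N$. The graph $H^*$ is obtained from the set $\N$ by joining each pair $v < w$ by a path whose inner vertices are new. This path has length $2$ if $v,w$ are adjacent in $H$, and it has length $3$ otherwise. We name its edges $(v,w,0), (v,w,1), \ldots$, starting from $v$. The presentation $\B(H)$ is $(X(H^*), R)$, where $R(n) = \chi_e$ if $n$ codes the name of an edge $e$ and $R(n) = 0$ otherwise.
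\end{definition}

The test for edge vectors is built from $\sigma$. For unit vectors $f,g$ and $0 < \lambda \leq 1$, let
\[
\rho_\lambda(f,g) = \frac{\sigma(f, \lambda g) + \lambda^p}{q \lambda^2}, \qquad
\tau_\lambda(f,g) = \begin{cases}
\sigma(f,g) - \delta \Lambda(1,1) & \text{if } p < 2, \\
\rho_\lambda(f,g)\, \rho_\lambda(g,f) - \delta^2 & \text{if } p > 2.
\end{cases}
\]
Thus $\tau_\lambda$ is a fixed computable function of the norms of a few linear combinations of $f$ and $g$. It makes no reference to $G$ or to the Hilbert norm. The proof of Theorem \ref{thm:main} rests on the next three results.

\begin{theorem}\label{thm:estimate}
There are positive integers $K,N$, depending only on $p$ and $\theta$, so that the following hold in every space $X(G)$.
\begin{enumerate}
\item\label{est:1} $d(f, \EV)^N \leq K \tau_\lambda(f,g)$ for all unit vectors $f,g$ and all $\lambda \in (0,1]$.
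\item\label{est:2} If $f,g$ are edge vectors on disjoint edges, then $\lim_{\lambda \to 0} \tau_\lambda(f,g) = 0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:edges}
Suppose $Z$ computes a presentation of $X(H^*)$. Then there is an enumeration $\{e_n\}_n$ of the edges of $H^*$ without repetitions, and there is a $Z$-computable sequence $\{a_n\}_n$ of this presentation, so that $a_n$ is an edge vector on $e_n$. Moreover, $Z$ decides whether $e_m$ meets $e_n$.
\end{theorem}

\begin{theorem}\label{thm:read}
Let $\{e_n\}_n$ enumerate the edges of $H^*$ without repetitions, and suppose $Z$ decides whether $e_m$ meets $e_n$. Then $Z$ computes a graph $H'$ and a function $\nu$ so that some isomorphism of $H'$ onto $H$ extends to an isomorphism of $(H')^*$ onto $H^*$ that maps each edge $e$ to $e_{\nu(e)}$.
\end{theorem}

\section{Classical world}\label{sec:classical}

In Subsection \ref{subsec:spaces} we record the elementary properties of $X(G)$. In Subsection \ref{subsec:distance} we prove Theorem \ref{thm:estimate}. Subsection \ref{subsec:stars} contains the combinatorics behind Theorem \ref{thm:read}.

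\subsection{The spaces $X(G)$}\label{subsec:spaces}

Each edge is included in $U$ with probability $\delta$. So, for every $f \in \ell^2(E)$,
\begin{equation}\label{eq:Q}
0 \leq Q_f \leq |f|_2^2 \qquad \text{and} \qquad \Ex Q_f = \delta |f|_2^2.
\end{equation}
Also, $Q_f$ is an increasing function of $U$.

\begin{lemma}\label{lm:basic}
\
\begin{enumerate}
\item\label{basic:1} If $p < 2$, then $|f|_2 \leq \norm{f} \leq \theta^{-1}|f|_2$. If $p > 2$, then $\theta |f|_2 \leq \norm{f} \leq |f|_2$.
\item\label{basic:2} $X(G)$ is a Banach space, and it is isometrically isomorphic to a closed subspace of $L^p[0,1]$.
\item\label{basic:3} If $|f(e)| \leq |g(e)|$ for all $e$, then $\norm{f} \leq \norm{g}$. Edge vectors have norm $1$, edge vectors on different edges are at distance at least $1$, and $\EV$ is closed.
\item\label{basic:4} If $h$ is an isomorphism of $G'$ onto $G$, and if $|\zeta_e| = 1$ for each edge $e$ of $G'$, then $\chi_e \mapsto \zeta_e \chi_{h(e)}$ extends to an isometric isomorphism of $X(G')$ onto $X(G)$.
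\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{basic:1}): Suppose $|f|_2 = 1$. By (\ref{eq:Q}) and Jensen's inequality, $\delta \leq \Ex Q_f^q \leq \delta^q$ if $q < 1$, and $\delta^q \leq \Ex Q_f^q \leq \delta$ if $q > 1$. So $\norm{f}$ lies between $1$ and $\theta^{1 - 2/p}$. Finally, $|1 - 2/p| \leq 1$.

(\ref{basic:2}): For each value of $U$, the map $f \mapsto Q_f^{1/2}$ is a seminorm. So $\norm{\cdot}$ is a norm by Minkowski's inequality, and it is complete by (\ref{basic:1}). Let $\gamma$ and $\{\gamma_e\}_{e \in E}$ be standard Gaussian variables over $\F$, rescaled so that $\Ex|\gamma|^p = \Ex|\gamma_e|^p = 1$. We realize these variables and $U$ independently on $[0,1]$. For finitely supported $f$, let
\[
Jf = \delta^{-1/p} \sum_{e \subseteq U} f(e) \gamma_e.
\]
Given $U$, this variable is distributed like $\delta^{-1/p} Q_f^{1/2} \gamma$. Hence $\norm{Jf}_p = \norm{f}$, and $J$ extends to a linear isometry on $X(G)$.

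(\ref{basic:3}): The first two claims follow from the definition, and the third follows from them. Thus $\EV$ is a union of compact sets at mutual distance at least $1$, and so it is closed.

(\ref{basic:4}): The map sends $f$ to a vector $g$ for which $Q_g$ and $Q_f$ have the same distribution.
\end{proof}

The embedding $J$ uses the familiar device of Gaussian mixtures; see \cite{ENT} for their use in sharp moment comparisons.

\begin{lemma}\label{lm:pair}
Let $f,g$ be edge vectors on distinct edges $e,e'$. Let $\kappa = \theta$ if $e$ meets $e'$, and let $\kappa = \delta$ otherwise. Then $\sigma(f, \lambda g) = \kappa \Lambda(1, \lambda^2)$ for all $\lambda > 0$.
\end{lemma}

\begin{proof}
The probability that $U$ includes both edges is $\delta \kappa$. The probability that it includes a specified one but not the other is $\delta(1 - \kappa)$. So
\[
\norm{f \pm \lambda g}^p = \kappa (1 + \lambda^2)^q + (1 - \kappa)(1 + \lambda^p).
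\]
Now subtract $\norm{f}^p + \norm{\lambda g}^p = 1 + \lambda^p$.
\end{proof}

\subsection{Estimating the distance to the edge vectors}\label{subsec:distance}

For nonzero $f$, define the \emph{spread} of $f$ to be
\[
m(f) = 1 - \frac{\max_e |f(e)|^2}{|f|_2^2},
\]
and let $S_f = Q_f / |f|_2^2$. Thus $0 \leq m(f) < 1$, $0 \leq S_f \leq 1$, and $\Ex S_f = \delta$. If $f$ is an edge vector, then $S_f$ takes only the values $0$ and $1$. The next lemma is a quantitative converse.

\begin{lemma}\label{lm:spread}
If $\norm{f} = 1$, then
\[
d(f, \EV) \leq 2\theta^{-1} m(f)^{1/2} \qquad \text{and} \qquad \Ex[S_f (1 - S_f)] \geq \delta (1 - \theta)\, m(f).
\]
\end{lemma}

\begin{proof}
Choose $e$ so that $|f(e)|$ is maximal, and write $f = f(e) \chi_e + h$. By Lemma \ref{lm:basic}.\ref{basic:1},
\[
\norm{h} = \frac{\norm{h}}{\norm{f}} \leq \theta^{-1} \frac{|h|_2}{|f|_2} = \theta^{-1} m(f)^{1/2}.
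\]
Since $\big| |f(e)| - 1 \big| \leq \norm{h}$, the edge vector $(f(e)/|f(e)|) \chi_e$ is within $2\norm{h}$ of $f$.

For the second inequality, let $w_e = |f(e)|^2 / |f|_2^2$, so that $\sum_e w_e = 1$. If $e \neq e'$, then the probability that $U$ includes $e$ but not $e'$ is at least $\delta(1 - \theta)$. Therefore
\begin{align*}
\Ex[S_f(1 - S_f)] &= \sum_{e \neq e'} w_e w_{e'} \Pr(e \subseteq U,\ e' \not\subseteq U) \\
&\geq \delta(1 - \theta) \Big( 1 - \sum_e w_e^2 \Big) \geq \delta (1 - \theta) \big( 1 - \max_e w_e \big). \qedhere
\end{align*}
\end{proof}

We next bound $\sigma$ from below by the expectation of a pointwise quantity. This is the form that Lamperti's inequality takes in $X(G)$.

\begin{lemma}\label{lm:lamperti}
For all $f,g \in X(G)$, $\sigma(f,g) \geq \delta^{-1} \Ex\, \Lambda(Q_f, Q_g)$.
\end{lemma}

\begin{proof}
By the parallelogram law, $\frac{1}{2}(Q_{f+g} + Q_{f-g}) = Q_f + Q_g$. If $q > 1$, convexity gives
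\[
\tfrac{1}{2}\left( Q_{f+g}^q + Q_{f-g}^q \right) - Q_f^q - Q_g^q \geq (Q_f + Q_g)^q - Q_f^q - Q_g^q = \Lambda(Q_f, Q_g).
\]
If $q < 1$, concavity shows that the left side is at most $-\Lambda(Q_f, Q_g)$. In either case, take expectations and divide by $\delta$.
\end{proof}

In the next two propositions, $f,g$ are unit vectors, $\alpha = |f|_2^2$, and $\beta = |g|_2^2$. Note that $\Ex Q_f^q = \Ex Q_g^q = \delta$.

\begin{proposition}\label{prop:small}
If $p < 2$, then $\sigma(f,g) \geq \delta \Lambda(1,1) + c\, m(f)$, where $c > 0$ depends only on $p$ and $\theta$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:basic}.\ref{basic:1}, $\alpha, \beta \leq 1$. We have $Q_f = \alpha S_f$, $Q_g = \beta S_g$, and $\min\{S_f, S_g\} \geq S_f S_g$. Since $\Lambda$ is monotone and homogeneous,
\[
\Lambda(Q_f, Q_g) \geq (S_f S_g)^q \Lambda(\alpha, \beta) = Q_f^q\, Q_g^q\, \Lambda(1/\beta, 1/\alpha) \geq Q_f^q\, Q_g^q\, \Lambda(1, 1/\alpha).
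\]
Theorem \ref{thm:harris} gives $\Ex[Q_f^q Q_g^q] \geq \delta^2$. So, by Lemma \ref{lm:lamperti},
\begin{equation}\label{eq:small}
\sigma(f,g) \geq \delta \Lambda(1, 1/\alpha).
\end{equation}

We now bound $1/\alpha$ from below. The function $s^{q-1}$ is convex, so it lies above its tangent at $1$. Hence $s^q \geq s + (1-q)s(1-s)$ for $0 \leq s \leq 1$. Let $c_0 = (1-q)(1-\theta)$, and note that $0 < c_0 < 1$. By Lemma \ref{lm:spread},
\[
1/\alpha \geq \alpha^{-q} = \delta^{-1} \Ex S_f^q \geq 1 + c_0\, m(f).
\]
The derivative of $y \mapsto \Lambda(1,y)$ is $q(y^{q-1} - (1+y)^{q-1})$. It is continuous and positive on $[1,2]$; let $c_1 > 0$ be its minimum there. Then
\[
\Lambda(1, 1/\alpha) \geq \Lambda(1, 1 + c_0 m(f)) \geq \Lambda(1,1) + c_0 c_1 m(f).
\]
By (\ref{eq:small}), we can take $c = \delta c_0 c_1$.
\end{proof}

When $p > 2$, we have $\alpha, \beta \geq 1$ and the preceding argument breaks down. We compare vectors of different lengths instead.

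\begin{proposition}\label{prop:large}
If $p > 2$ and $0 < \lambda \leq 1$, then $\rho_\lambda(f,g) \rho_\lambda(g,f) \geq \delta^2 + c\, m(f)^r$, where $r = \max\{1, q-1\}$ and $c > 0$ depends only on $p$ and $\theta$.
\end{proposition}

\begin{proof}
We have $Q_{\lambda g} = \lambda^2 Q_g$ and $\delta^{-1} \Ex Q_{\lambda g}^q = \lambda^p$. By Lemma \ref{lm:lamperti} and the convexity of $x^q$,
\[
\sigma(f, \lambda g) + \lambda^p \geq \delta^{-1} \Ex\left[ (Q_f + \lambda^2 Q_g)^q - Q_f^q \right] \geq q \lambda^2 \delta^{-1} \Ex\left[ Q_f^{q-1} Q_g \right].
\]
Since $q > 1$, $Q_f^{q-1}$ is an increasing function of $U$. So Theorem \ref{thm:harris} and (\ref{eq:Q}) yield $\rho_\lambda(f,g) \geq \beta\, \Ex Q_f^{q-1}$. Exchanging $f$ and $g$ and multiplying, we obtain
\begin{equation}\label{eq:large}
\rho_\lambda(f,g)\, \rho_\lambda(g,f) \geq \left( \alpha\, \Ex Q_f^{q-1} \right) \left( \beta\, \Ex Q_g^{q-1} \right).
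\end{equation}
Now,
\[
\alpha\, \Ex Q_f^{q-1} = \Ex Q_f^q + \Ex\left[ Q_f^{q-1}(\alpha - Q_f) \right] = \delta + \alpha^q\, \Ex\left[ S_f^{q-1}(1 - S_f) \right].
\]
By Lemma \ref{lm:basic}.\ref{basic:1}, $\alpha \geq 1$. Also, $s^{q-1}(1-s) \geq (s(1-s))^r$ for $0 \leq s \leq 1$. So, by Jensen's inequality and Lemma \ref{lm:spread},
\[
\alpha\, \Ex Q_f^{q-1} \geq \delta + \big( \delta (1-\theta) m(f) \big)^r.
\]
In the same way, the second factor in (\ref{eq:large}) is at least $\delta$. Thus we can take $c = \delta (\delta(1-\theta))^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $r = \max\{1, q-1\}$; this equals $1$ when $p < 2$. By Propositions \ref{prop:small} and \ref{prop:large}, $\tau_\lambda(f,g) \geq c\, m(f)^r$. Choose integers $N \geq 2r$ and $K \geq (2/\theta)^N / c$. Since $m(f) \leq 1$, Lemma \ref{lm:spread} gives
\[
d(f, \EV)^N \leq (2/\theta)^N m(f)^r \leq K \tau_\lambda(f,g).
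\]
This proves (\ref{est:1}).

Now let $f,g$ be edge vectors on disjoint edges. If $p < 2$, then $\tau_\lambda(f,g) = 0$ by Lemma \ref{lm:pair}. If $p > 2$, the same lemma gives
\[
\rho_\lambda(f,g) = \rho_\lambda(g,f) = \frac{\delta \left( (1 + \lambda^2)^q - 1 \right) + (1 - \delta)\lambda^p}{q \lambda^2},
\]
which tends to $\delta$ as $\lambda \to 0$. This proves (\ref{est:2}).
\end{proof}

Each edge of $H^*$ is disjoint from some other edge. So Theorem \ref{thm:estimate} describes the edge vectors of $X(H^*)$ in terms of the norm alone: they are the unit vectors $f$ for which $\inf_{g, \lambda} \tau_\lambda(f,g) = 0$. This has the following consequence.

\begin{corollary}\label{cor:isometries}
If $T$ is an isometric isomorphism of $X(H_0^*)$ onto $X(H_1^*)$, then there is a bijection $\pi$ from the edges of $H_0^*$ onto those of $H_1^*$ so that $T\chi_e$ is an edge vector on $\pi(e)$. Two edges meet if and only if their images under $\pi$ meet.
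\end{corollary}

\begin{proof}
Both $T$ and $T^{-1}$ preserve $\tau_\lambda$, so they preserve edge vectors. Two edge vectors are on the same edge just when they are proportional. This gives $\pi$. The last claim follows from Lemma \ref{lm:pair}, since $\theta \neq \delta$ and $T$ preserves $\sigma$.
\end{proof}

\subsection{Recovering a graph from its edges}\label{subsec:stars}

What follows is an easy case of Whitney's reconstruction of a graph from its line graph \cite{Whitney}. Call a set of three distinct edges of $H^*$ a \emph{star} if any two of them meet.

\begin{lemma}\label{lm:stars}
\
\begin{enumerate}
\item\label{stars:1} The edges of a star have exactly one common vertex, its \emph{center}. The centers of stars are precisely the vertices of $H$.
\item\label{stars:2} An edge contains the center of a star if and only if it meets all three edges of the star. Two stars have the same center if and only if every edge of one meets every edge of the other.
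\item\label{stars:3} Let $v \neq w$ be vertices of $H$. Exactly one of the following holds.
\begin{enumerate}
\item There are edges $e \ni v$ and $e' \ni w$ that meet.
\item There are edges $e \ni v$, $e' \ni w$, and $e''$, so that $e''$ meets both $e$ and $e'$ and contains neither $v$ nor $w$.
\end{enumerate}
The first holds just when $v,w$ are adjacent in $H$. In either case the witnessing edges are unique, and they form the path that joins $v$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{stars:1}): Three distinct edges that meet pairwise either have a common vertex or form a triangle, and $H^*$ has no triangles. The new vertices of $H^*$ have degree $2$, while the vertices of $H$ have infinite degree.

(\ref{stars:2}): An edge that misses the center and meets all three edges of the star would contain their three other endpoints. These are distinct, so that is impossible. The converse is clear. The second claim follows from the first and from the uniqueness of the common vertex.

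(\ref{stars:3}): No edge of $H^*$ joins two vertices of $H$. So, if $v \in e$ and $w \in e'$, then $e = \{v,x\}$ and $e' = \{w,y\}$ where $x,y$ are new vertices. These edges meet if and only if $x = y$, that is, if and only if they form a path of length $2$ from $v$ to $w$.

Suppose $e''$ is as in (b). Then $x,y \in e''$. If $x = y$, then the only edges at $x$ are $e$ and $e'$, and each of these contains $v$ or $w$. So $x \neq y$ and $e'' = \{x,y\}$. Hence $e, e'', e'$ is a path of length $3$ from $v$ to $w$. Conversely, such a path witnesses (b). By construction, there is exactly one path from $v$ to $w$ whose inner vertices are all new, and its length is $2$ or $3$ according as $v,w$ are adjacent in $H$ or not.
\end{proof}

\section{Computable world}\label{sec:computable}

We begin by turning Theorem \ref{thm:estimate} into a search procedure. We will use the following observation twice. If $a,b$ are edge vectors, then
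\begin{equation}\label{eq:same}
\min_{|\zeta| = 1} \norm{a - \zeta b} \quad \text{is $0$ if they are on the same edge, and at least $1$ otherwise.}
\end{equation}
This minimum can be computed from approximations of $a$ and $b$. So an oracle that computes the presentation and both vectors can decide which case holds.

\begin{proof}[Proof of Theorem \ref{thm:edges}]
By a \emph{direction} we mean a vector $v / \norm{v}$ where $v$ is a nonzero rational vector. The directions are dense in the unit sphere, and they can be listed as a $Z$-computable sequence. Let $K,N$ be as in Theorem \ref{thm:estimate}. Call a direction $f$ \emph{$k$-certified} if there are a direction $g$ and a rational $\lambda \in (0,1]$ so that
\[
K \tau_\lambda(f,g) < 2^{-kN}.
\]
Since $p$ is computable, $Z$ can enumerate the $k$-certified directions uniformly in $k$. We claim the following.
\begin{enumerate}
\item[(i)] If $f$ is $k$-certified, then $d(f, \EV) < 2^{-k}$.
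\item[(ii)] If $a$ is an edge vector, then every direction sufficiently close to $a$ is $k$-certified.
\end{enumerate}
Claim (i) is Theorem \ref{thm:estimate}.\ref{est:1}. For (ii), let $b$ be an edge vector on an edge that is disjoint from that of $a$. By Theorem \ref{thm:estimate}.\ref{est:2}, there is a rational $\lambda \in (0,1]$ so that $K \tau_\lambda(a,b) < 2^{-kN}$. Since $\tau_\lambda$ is continuous, this inequality persists when $a$ and $b$ are replaced by nearby directions.

Now let $f_4$ be any $4$-certified direction. Given a $k$-certified direction $f_k$, search for a $(k+1)$-certified direction $f_{k+1}$ so that $\norm{f_{k+1} - f_k} < 2^{-k}$. This search halts: by (i) there is an edge vector $a$ with $\norm{a - f_k} < 2^{-k}$, and by (ii) any direction close enough to $a$ will do. The sequence $\{f_k\}_{k \geq 4}$ converges to a vector $f_\infty$ with $\norm{f_\infty - f_k} < 2^{-k+1}$. So $f_\infty$ is $Z$-computable uniformly in $f_4$. Since $\EV$ is closed, (i) implies that $f_\infty$ is an edge vector.

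Applying this procedure to every $4$-certified direction, we obtain a $Z$-computable sequence of edge vectors. Every edge $e$ is represented in it. For, by (ii), some $4$-certified $f_4$ is within $1/8$ of $\chi_e$. Then $\norm{f_\infty - \chi_e} < 1/4$, and so $f_\infty$ is on $e$ by Lemma \ref{lm:basic}.\ref{basic:3}.

By (\ref{eq:same}), $Z$ can delete each term that is on the same edge as an earlier one. Since $H^*$ has infinitely many edges, what remains is an infinite sequence $\{a_n\}_n$. Let $e_n$ be the edge of $a_n$. If $m \neq n$, then by Lemma \ref{lm:pair}, $\sigma(a_m, a_n)$ is $\theta \Lambda(1,1)$ when $e_m$ meets $e_n$, and it is $\theta^2 \Lambda(1,1)$ otherwise. These are distinct computable reals, so $Z$ can tell which is the case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:read}]
By Lemma \ref{lm:stars}.\ref{stars:1} and Lemma \ref{lm:stars}.\ref{stars:2}, $Z$ can list triples of indices that form stars, so that each vertex of $H$ is the center of exactly one listed star. Let $h(j)$ be the center of the $j$-th listed star. By Lemma \ref{lm:stars}.\ref{stars:2}, $Z$ decides whether $h(j) \in e_n$.

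Given $j < l$, search for edges that witness (a) or (b) of Lemma \ref{lm:stars}.\ref{stars:3} for $v = h(j)$ and $w = h(l)$. Declare $j,l$ to be adjacent in $H'$ if the witnesses found are for (a). Let $\nu(j,l,i)$ be the index of the $i$-th edge of the path found, counted from $h(j)$. Then $H'$ and $\nu$ are $Z$-computable, and $h$ is an isomorphism of $H'$ onto $H$. Extend $h$ by mapping the path that joins $j$ and $l$ onto the path that joins $h(j)$ and $h(l)$. This is the required isomorphism.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:basic}, $X(H^*)$ is $(1+\epsilon)$-isomorphic to $\ell^2$ and can be identified with a closed subspace of $L^p[0,1]$.

(\ref{main:1}): From $H$ we can decide which triples name edges of $H^*$, and we can find the endpoints of those edges. If $f$ is a rational vector, then $Q_f$ depends on only finitely many vertices. So $\Ex Q_f^q$ is a finite sum of $q$-th powers of rationals with rational weights, and $H$ computes it uniformly.

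(\ref{main:2}): Identify the underlying space of $\B^\#$ with $X(H^*)$ by means of any isometric isomorphism. Let $\{a_n\}_n$ and $\{e_n\}_n$ be given by Theorem \ref{thm:edges}, and let $H'$ and $\nu$ be given by Theorem \ref{thm:read}. By Lemma \ref{lm:basic}.\ref{basic:4}, the map $\chi_e \mapsto a_{\nu(e)}$ extends to an isometric isomorphism of $\B(H')$ onto $\B^\#$. It is $Z$-computable because $H'$, $\nu$, and $\{a_n\}_n$ are.

(\ref{main:3}): A $Z$-computable isomorphism of $H_0$ onto $H_1$ extends to an isomorphism of $H_0^*$ onto $H_1^*$ whose action on names of edges is $Z$-computable. By Lemma \ref{lm:basic}.\ref{basic:4}, this yields a $Z$-computable isometric isomorphism of $\B(H_0)$ onto $\B(H_1)$.

Conversely, let $T$ be a $Z$-computable isometric isomorphism, and let $\pi$ be as in Corollary \ref{cor:isometries}. By (\ref{eq:same}), $Z$ computes $\pi(e)$ by searching for the edge $e'$ so that $T\chi_e$ and $\chi_{e'}$ are on the same edge. Lemma \ref{lm:stars} expresses each of the following in terms of the meeting relation: being a star, having the same center, containing the center of a star, and adjacency of centers in $H$. Since $\pi$ and $\pi^{-1}$ preserve the meeting relation, $\pi$ induces an isomorphism $h$ of $H_0$ onto $H_1$. To compute $h(v)$, choose three edges at $v$ and find the common vertex of their images under $\pi$.
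\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
Write $\B(\mathcal{S})$ for $\B(H(\mathcal{S}))$. By Theorem \ref{thm:graphs}, all three parts of Theorem \ref{thm:main} hold with structures in place of graphs. Isomorphic structures yield isometrically isomorphic spaces. So, by (\ref{main:1}) and (\ref{main:2}), an oracle computes a copy of $\mathcal{S}$ if and only if it computes a presentation of the underlying space of $\B(\mathcal{S})$.

Now fix $\mathbf{d}$, and send each computable copy $\mathcal{S}'$ of $\mathcal{S}$ to the computable presentation $\B(\mathcal{S}')$. By (\ref{main:3}), this induces an injection from classes under $\mathbf{d}$-computable isomorphism to classes under $\mathbf{d}$-computable isometric isomorphism. By (\ref{main:2}) with $Z = \emptyset$, this injection is onto.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
There are structures of every finite computable dimension \cite{Goncharov.1980}, and there is a structure whose spectrum is the set of noncomputable oracles \cite{Slaman, Wehner}. The degree of categoricity is determined by the $\mathbf{d}$-computable dimensions. Now apply Corollary \ref{cor:transfer}.
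\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
Franklin and McNicholl proved that a degree that is low for isomorphism is low for isometric isomorphism of all metric structures, and in particular of Banach spaces \cite{Franklin.McNicholl}. Conversely, suppose $\mathbf{d}$ is not low for isomorphism. Let $\mathcal{S}_0, \mathcal{S}_1$ be computable structures that are $\mathbf{d}$-computably isomorphic but not computably isomorphic. By Theorem \ref{thm:graphs} and Theorem \ref{thm:main}, $\B(\mathcal{S}_0)$ and $\B(\mathcal{S}_1)$ are computable presentations that are $\mathbf{d}$-computably, but not computably, isometrically isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
An index of a presentation is a program that approximates the norms of formal rational vectors, and being such an index is an arithmetical condition. An isometric isomorphism is specified by rapidly converging sequences of rational vectors for the images of the generators. It is an arithmetical condition on these sequences that they preserve the norms of rational vectors and generate a dense subspace. So isometric isomorphism is a $\Sigma^1_1$ relation on indices, and computable isometric isomorphism is arithmetical. Hence computable categoricity is $\Pi^1_1$.

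By \cite{DKLLMT}, for each $\Pi^1_1$ set $P$ there is a uniformly computable sequence of structures $\{\mathcal{S}_n\}_n$ so that $\mathcal{S}_n$ is computably categorical if and only if $n \in P$. An index of $\B(\mathcal{S}_n)$ can be computed from $n$. By the proof of Corollary \ref{cor:transfer}, this reduces $P$ to the index set.
\end{proof}

\section{A comparison of arguments for $L^p$ spaces and their subspaces}\label{sec:comparison}

In \cite{CMS}, the least value of $\sigma$ is $0$. The configurations at which it vanishes are plentiful, and they are assembled into a disintegration that serves as a coordinate system for the space. In $X(H^*)$, the least value of the test is approached only near the edge vectors, and these play the role of the disintegration.

No such test can pick out the standard basis of $\ell^p$. To see this, map each basis vector to the normalized sum of two basis vectors, using disjoint pairs. This map is a linear isometry. So any finite configuration that contains a basis vector has an exact copy in which that vector is replaced by one that is far from the basis. The construction needs disjointly supported copies of the configuration, and $X(G)$ has none.

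Spans of independent random variables are a classical source of such subspaces of $L^p$; see Rosenthal \cite{Rosenthal}. To store a graph, however, we need dependence. Theorem \ref{thm:harris} guarantees that the dependence created by shared vertices can only increase the overlap of two vectors. For this reason, the constants in Theorem \ref{thm:estimate} are the same for all graphs, including those with vertices of infinite degree.

\section{Relative computable categoricity}\label{sec:rcc}

Call a computably presentable structure or Banach space \emph{relatively computably categorical} if, for every oracle $Z$, any two copies or presentations of it that $Z$ computes are $Z$-computably isomorphic (isometrically so, in the case of Banach spaces). The uniform version of this property considered in \cite{CMS} implies the one defined here.

\begin{theorem}\label{thm:rcc}
Some closed subspace of $L^p[0,1]$ is computably categorical but not relatively computably categorical.
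\end{theorem}

\begin{proof}
Goncharov constructed a computably categorical structure $\mathcal{S}$ that is not relatively computably categorical \cite{Goncharov.1977}. By the proof of Corollary \ref{cor:transfer}, the underlying space of $\B(\mathcal{S})$ is computably categorical. Choose $Z$ and $Z$-computable copies $\mathcal{S}_0, \mathcal{S}_1$ of $\mathcal{S}$ that are not $Z$-computably isomorphic. Then $Z$ computes $\B(\mathcal{S}_0)$ and $\B(\mathcal{S}_1)$, but by Theorem \ref{thm:graphs} and Theorem \ref{thm:main}.\ref{main:3} it computes no isometric isomorphism between them.
\end{proof}

\section{Computable metric spaces}\label{sec:metric}

In \cite{Melnikov.2013} and \cite{Melnikov.Ng}, Banach spaces are also studied as metric spaces. A \emph{computable metric presentation} is a dense sequence $\{x_n\}_n$ whose distances are uniformly computable. Two of these are equivalent if some surjective isometry, not necessarily linear, maps the first to a computable sequence of the second.

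\begin{theorem}\label{thm:metric}
Suppose the scalars are real and $p > 1$. For every $n \geq 1$, some closed subspace of $L^p[0,1]$ has exactly $n$ computable metric presentations up to equivalence.
\end{theorem}

\begin{proof}
Let $\B$ be a closed subspace of $L^p[0,1]$. By Corollary \ref{cor:examples}, it suffices to show that the number of equivalence classes is the computable dimension of $\B$.

The rational vectors of a computable presentation of $\B$ form a computable metric presentation. A computable isometric isomorphism is an equivalence of the resulting metric presentations. Conversely, if $F$ is such an equivalence, then $F - F(0)$ is computable, and it is linear by the Mazur--Ulam theorem. So it remains to show that every computable metric presentation $\{x_j\}_j$ is equivalent to one that arises in this way. After a translation, we can assume $x_0 = 0$.

Let $s = \max\{p, p/(p-1)\}$. Clarkson's inequalities \cite{Clarkson}, applied to $z - x$ and $y - z$, give
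\[
\norm{z - \tfrac{1}{2}(x+y)}^s \leq \max\{\norm{z - x}, \norm{z - y}\}^s - \left( \tfrac{1}{2}\norm{x - y} \right)^s.
\]
The right side is computable from the metric and vanishes at the midpoint. So we can compute the midpoint of $x$ and $y$ by searching for a point $z = x_j$ that makes it small. We can then compute $2y - x$ by searching for an $x_j$ whose midpoint with $x$ is close to $y$. These two operations and the point $0$ yield sums, negatives, and halves. Hence, by dyadic approximation, they yield all rational linear combinations of the $x_j$. The norm of such a combination is its distance from $x_0$. So $(\B, j \mapsto x_j)$ is a computable presentation of $\B$, and the identity map is the required equivalence.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The separable Lebesgue spaces show little variety from the viewpoint of computable structure theory. Theorem \ref{thm:main} shows that when $p \neq 2$, their closed subspaces exhibit every spectrum, computable dimension, and degree of categoricity that occurs among countable structures. This remains so among subspaces that are arbitrarily close to Hilbert space. So positive classification results will have to concern narrower classes.

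One such class is not reached by our method. The spaces $X(G)$ are isomorphic to $\ell^2$, so they do not embed into $\ell^p$. Moreover, every infinite-dimensional subspace of $\ell^p$ contains almost disjoint unit vectors, which makes the least value of $\sigma$ equal to $0$ there. We therefore ask: if $p \geq 1$ is a computable real other than $2$, can a closed subspace of $\ell^p$ have finite computable dimension larger than $1$?

\end{document}
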